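\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Sph}{{\mathbb S^{d-1}}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\proj}{\mathbf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tom}{\widetilde\omega}
\newcommand{\diff}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title[Discontinuous synchronization in odd dimensions]{Discontinuous synchronization at zero coupling for the Kuramoto model in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

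\begin{abstract}
We prove the prediction of Chandra, Girvan and Ott that the Kuramoto model on the unit sphere of $\R^d$, with $d$ odd and isotropic random frequency matrices, synchronizes discontinuously as the coupling $K$ passes through zero.
For small $K>0$, an initial $L^p$ density with a nonzero mean, however small, converges at rate $1/t$ to a locked state.
The order parameter of this state is $r_d+O(K^2)$, where $r_d>0$ is explicit and $r_3=1/2$.
For $K<0$ the order parameter tends to zero.
The proof joins a finite-time averaging estimate, a bound on the total variation of the time-averaged mean direction, and a late-time estimate for the particles that relax slowly.
\end{abstract}
\maketitle

\section{Introduction}

We study a population of particles on a sphere, each of which rotates in its own way while being pulled toward the population mean. Let $\Sph$ be the unit sphere of $\R^d$ and write $\proj_x:=\mathrm{Id}-xx^\top$. Given skew-symmetric matrices $\Omega_1,\dots,\Omega_n$ and a coupling $K\in\R$, the particles solve
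\begin{align}\label{eq:particles}
    \partial_tz_i=\Omega_iz_i+K\proj_{z_i}\cM^n_t,
    \qquad \cM_t^n:=\frac1n\sum_{j=1}^nz_j(t).
\end{align}
For $d=2$ this is Kuramoto's model with distributed frequencies \cite{Kur75}. Its versions in higher dimension describe swarming and non-abelian synchronization \cite{OS06,Loh09,Tan14}.

If the pairs $(z_i(0),\Omega_i)$ are independent copies of $(z_0,\Omega)$, the limit $n\to\infty$ is the mean-field equation
\begin{align}\label{eq:mean-field}
    \partial_tz_t=\Omega z_t+K\proj_{z_t}\cM_t,
    \qquad \cM_t:=\E z_t,\qquad R_t:=|\cM_t|.
\end{align}
It is well posed by the usual contraction argument \cite{Dob79}, because the rotation preserves distances.

The basic problem is to find how the long-time value of the order parameter $R_t$ depends on $K$. On the circle, with Gaussian frequencies, coherence appears continuously at a positive critical coupling. Chandra, Girvan and Ott \cite{CGO19a} predicted a different picture for every odd $d$: the critical coupling is zero, and the order parameter jumps there from $0$ to
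\begin{align}\label{eq:rd}
    r_d:=\frac{\Gamma(d/2)}{\sqrt\pi\,\Gamma((d+1)/2)},
    \qquad r_3=\frac12,\quad r_5=\frac38.
\end{align}
The number $r_d$ is the average of $|x_1|$ over $\Sph$. The prediction rests on a computation of stationary states, a formal averaging argument and simulations. Our goal is to prove it for the dynamics, in the form
\begin{align*}
    \lim_{K\uparrow0}\,\lim_{t\to\infty}R_t=0,
    \qquad
    \lim_{K\downarrow0}\,\lim_{t\to\infty}R_t=r_d.
\end{align*}
The difficulty lies in the order of the limits. Averaging describes times of order $1/K$, whereas here $t\to\infty$ with $K$ fixed.

\textbf{Synchronization with distributed frequencies.}
On the circle, the bifurcation from incoherence was established in \cite{Chi15,Die16}, the local stability of partially locked states in \cite{DFG18}, and convergence from large data at strong coupling in \cite{MP23}. For $d\geq3$, the synchronization theorems known to us assume either identical frequencies \cite{FL19,CLP26} or frequencies that are small compared with $K$; see for instance \cite{CCH14,MPMG21}. The transition in odd dimensions takes place in the opposite regime. It has been studied through reduced equations \cite{CGO19b,BdA21}, and the effect of parity has been explored in many variants of the model \cite{D+20,MG26,K+26}. We know of no earlier proof that a solution started away from the locked state converges to it at weak coupling.

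An odd-dimensional skew-symmetric matrix has a kernel, spanned by a unit vector $u$. At weak coupling a particle precesses quickly around $u$ and creeps toward $u$ or $-u$, according to the sign of $\langle u,\cM_t\rangle$. Its relaxation rate vanishes when $u\perp\cM_t$, so there is no spectral gap. Moreover, a small turn of $\cM_t$ exchanges the stable and unstable positions of these slow particles. Their response is as large as the turn that caused it, no matter how small $K$ is.

\textbf{Contributions.}
We prove the prediction in every odd dimension $d\geq3$, for a class of isotropic frequency laws that contains the Gaussian law of \cite{CGO19a}. The initial density need not be smooth or close to an equilibrium. The admissible range of $K$ does not depend on $R_0$, so arbitrarily small perturbations of the uniform law produce the full jump. We also show that the particle system keeps the predicted order parameter for times polynomial in $n$.

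The plan of the proof comes from Chen, Lin and Parmaksiz \cite{CLP26}, who prove uniform-in-time propagation of chaos for identical particles. They use a Gr\"onwall estimate only up to a finite time, bound all later motion of the mean direction by the deficit $1-R_t$, and control the mass near the antipode by the $L^p$ norm. Here $R_t$ does not tend to one and their monotone quantities are unavailable. We therefore apply the idea to the direction of the \emph{time integral} of $\cM_t$, with a different deficit. Three other ingredients are borrowed. The action of the M\"obius group on the model is known \cite{Tan14,LMS21}. Our eigenvalue bound is a form of Wegner's estimate \cite{Weg81}. Our treatment of the slowest particles follows the asymptotic integration of linear equations \cite{HW55}, with averaging over the frequency as in \cite{CK98}.

\textbf{Organization.}
Section~\ref{sec:main} contains the results and an outline of the argument. Section~\ref{sec:locked} describes the locked state, and Section~\ref{sec:stability} proves the late-time estimates. Section~\ref{sec:onset} supplies the finite-time estimate and finishes the proofs. Appendix~\ref{app:sampling} treats the sampling error.

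\section{Main results}\label{sec:main}

We write $|\cdot|$ for the Euclidean norm and $\sigma$ for surface measure on $\Sph$. If $N\in\R^d$ is not orthogonal to $\ker\Omega$, the vector field $x\mapsto\Omega x+\proj_xN$ has exactly one zero on $\Sph$ with $\langle x,N\rangle>0$; see Section~\ref{sec:locked}. We call it $x_+(\Omega,N)$.

\subsection{Assumptions}

\begin{assumption}\label{a:Omega}
The dimension $d=2k+1\geq3$ is odd. The matrix $\Omega$ has a Lebesgue density $g$ on $\mathfrak{so}(d)$ that is invariant under conjugation by $O(d)$ and satisfies $g(\Omega)\leq Ce^{-c\|\Omega\|^2}$ for some $C,c>0$.
\end{assumption}

\begin{assumption}\label{a:initial}
The position $z_0$ is independent of $\Omega$ and has law $f_0\diff\sigma$, where $\|f_0\|_{L^p}\leq B$ for some $p\in(1,\infty)$ and $B<\infty$.
\end{assumption}

Assumption~\ref{a:Omega} holds when the entries of $\Omega$ above the diagonal are independent standard Gaussians. For $s>0$ and $e\in\Sph$, set
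\begin{align*}
    \Lambda(s):=\E\langle x_+(\Omega,se),e\rangle,
\end{align*}
which does not depend on $e$. Unless stated otherwise, constants depend only on $(d,g,p,B)$. They never depend on $R_0$ or on time.

\subsection{The discontinuous transition}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:Omega} and~\ref{a:initial}, there are $K_0\in(0,1)$ and $C>0$ such that the following holds for $0<K\leq K_0$. The equation $\rho=\Lambda(K\rho)$ has a unique solution $\rho_K\in(0,1]$, and
\begin{align}\label{eq:rho}
    r_d\leq\rho_K\leq r_d+CK^2.
\end{align}
If $R_0>0$, there is $U_\infty\in\Sph$ such that, for all $t\geq0$,
\begin{align}\label{eq:main}
    |\cM_t-\rho_KU_\infty|
    \leq\E\bigl|z_t-x_+(\Omega,K\rho_KU_\infty)\bigr|
    \leq\frac{C\log(2/R_0)}{1+Kt}.
\end{align}
\end{theorem}

The equation for $\rho_K$ is the self-consistency relation of \cite{CGO19a}. The condition $R_0>0$ is necessary: if $R_0=0$, then $z_t=e^{t\Omega}z_0$ solves \eqref{eq:mean-field} with $\cM_t\equiv0$. The proof tolerates small errors in the equation, and this gives a statement for finitely many particles.

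\begin{corollary}\label{cor:particles}
In the setting of Theorem~\ref{thm:main}, fix $K\in(0,K_0]$ and $f_0$ with $R_0>0$. Let the pairs $(z_i(0),\Omega_i)$ be independent copies of $(z_0,\Omega)$. With probability tending to one as $n\to\infty$,
\begin{align*}
    \bigl||\cM_t^n|-\rho_K\bigr|\leq\frac{C\log(2/R_0)}{1+Kt}
    \qquad\text{for all }0\leq t\leq n^{1/6}.
\end{align*}
\end{corollary}

To outline the proof, measure time in units of $1/K$ and put
\begin{align*}
    M_t:=\cM_{t/K},\qquad Y_t:=\int_0^tM_s\diff s,\qquad U_t:=Y_t/|Y_t|.
\end{align*}
A slow particle chooses its pole according to the sign of $\langle u,Y_t\rangle$. We therefore compare the population with the locked state in the direction $U_t$, and use the deficit $|M_t-\rho_KU_t|$. This deficit bounds the total variation of $U_t$. Conversely, if $U_t$ has moved little, most particles are near their locked positions and the deficit is small. After a shift of time, these two facts give
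\begin{align}\label{eq:strategy}
    D(t)\leq C_1+C_1K^{1/4}D(t),
    \qquad D(t):=\sup_{1\leq s\leq t}s\,|M_s-\rho_KU_s|,
\end{align}
for as long as $D$ stays below a slowly growing envelope. Averaging keeps $D$ below the envelope until the envelope exceeds $2C_1$, and \eqref{eq:strategy} does so afterwards.

Our results concern the transition at $K=0$ in odd dimensions. We do not treat $K>K_0$ or even $d$. For the particle system, we do not treat $R_0=0$ or unbounded times.

The other side of the jump follows from a standard entropy identity.

\begin{proposition}\label{prop:negative}
Under Assumptions~\ref{a:Omega} and~\ref{a:initial}, $R_t\to0$ for every $K<0$.
\end{proposition}

\begin{proof}
Let $f_t$ be the conditional density of $z_t$ given $\Omega$. The velocity field in \eqref{eq:mean-field} has divergence $-(d-1)K\langle\cM_t,x\rangle$ on the sphere, so
\begin{align*}
    \E\log f_t(z_t)=\E\log f_0(z_0)+(d-1)K\int_0^tR_s^2\diff s.
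\end{align*}
The left side is at least $-\log\sigma(\Sph)$ by Jensen's inequality, and the first term on the right is finite. Hence $R\in L^2(0,\infty)$. Since $R$ is Lipschitz, with constant $\E\|\Omega\|+|K|$, it tends to zero.
\end{proof}

\section{The locked state}\label{sec:locked}

From now on both assumptions are in force, $0<K<1$, and time is measured in units of $1/K$. A \emph{field} is a deterministic measurable function $M$ of time with values in the closed unit ball of $\R^d$. A particle driven by $M$ solves
\begin{align}\label{eq:driven}
    \partial_tx_t=K^{-1}\Omega x_t+\proj_{x_t}M_t.
\end{align}

We may write $\Omega=O\diag(0,\omega_1\mathsf J,\dots,\omega_k\mathsf J)O^\top$, where $\mathsf J$ is the rotation of the plane by $\pi/2$, and $O$ is Haar distributed on $O(d)$ and independent of $(\omega_j)\in(0,\infty)^k$. The Jacobian in Weyl's integration formula is a constant times $\prod_j\omega_j^2\prod_{i<j}(\omega_i^2-\omega_j^2)^2$. Thus the density of $(\omega_j)$ is at most
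\begin{align}\label{eq:density}
    C\prod_{j=1}^k\omega_j^2e^{-c\omega_j^2}.
\end{align}
The first column $u$ of $O$ spans $\ker\Omega$ and is uniform on $\Sph$. As $d\geq3$, the variable $\langle u,e\rangle$ has a bounded density for each $e\in\Sph$.

Consider the constant field $\rho e$, with $\rho\in(0,1]$ and $e\in\Sph$. Let $e_0:=|\langle u,e\rangle|$, which is almost surely positive. Let $e_j$ be the length of the projection of $e$ on the $j$-th invariant plane of $\Omega$, so that $\sum_{j=0}^ke_j^2=1$. Put $h:=\rho e_0$, $\alpha_0:=0$ and $\alpha_j:=\omega_j^2/K^2$. Define $\gamma>0$, $x_\pm$ and $\ell$ by
\begin{align}\label{eq:secular}
    \sum_{j=0}^k\frac{\rho^2e_j^2}{\gamma^2+\alpha_j}=1,
    \qquad x_\pm:=\rho(\pm\gamma-K^{-1}\Omega)^{-1}e,
    \qquad \ell:=|x_+-x_-|.
\end{align}
The first equation has a unique positive root and says that $|x_\pm|=1$. It follows that $\langle x_\pm,\rho e\rangle=\pm\gamma$, and that $x_\pm$ are equilibria. Conversely, an equilibrium $x$ with $\gamma':=\langle x,\rho e\rangle>0$ equals $\rho(\gamma'-K^{-1}\Omega)^{-1}e$, which forces $\gamma'=\gamma$. Hence $x_+=x_+(\Omega,K\rho e)$. Taking the inner product of $x_+-x_-$ with $\rho e$ and with $u$ gives
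\begin{align}\label{eq:geometry}
    h\leq\gamma\leq\ell/2\leq1,\qquad \gamma\ell\geq2h.
\end{align}

\begin{lemma}\label{lem:self-consistent}
For small $K$, the equation $\rho=\Lambda(K\rho)$ has a unique solution $\rho_K\in(0,1]$, and \eqref{eq:rho} holds. For $\rho=\rho_K$ we have $\E x_+=\rho e$.
\end{lemma}

\begin{proof}
Let $b_0:=0$ and $b_j:=\omega_j^2/s^2$. By \eqref{eq:secular}, the number $a(s):=\langle x_+(\Omega,se),e\rangle$ solves $\sum_je_j^2/(a^2+b_j)=1$. Thus $a(0+)=e_0$, and
\begin{align*}
    sa'(s)=\frac{\sum_je_j^2b_j(a^2+b_j)^{-2}}{a\sum_je_j^2(a^2+b_j)^{-2}}.
\end{align*}
The numerator is at most $s^2/\min_j\omega_j^2$. The denominator is at least $a$ by Jensen's inequality, and at least $e_0^2/a^3$. It is therefore at least $e_0^{1/2}$. By \eqref{eq:density}, we get $\Lambda(0+)=r_d$ and $0\leq\Lambda'(s)\leq Cs$. For small $K$, the map $\rho\mapsto\Lambda(K\rho)$ is then a contraction from $(0,1]$ into $[r_d,1]$, and \eqref{eq:rho} follows. Finally, $\E x_+$ is fixed by every orthogonal map that fixes $e$, so it is parallel to $e$.
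\end{proof}

In the rest of the paper $\rho=\rho_K$. Equation \eqref{eq:driven} has a linear lift to $\R\times\R^d$. For $X=(X_0,\vec X)$, set
\begin{align*}
    [X,X']:=X_0X_0'-\langle\vec X,\vec X'\rangle,
    \qquad \mathsf B(v)X:=(\langle v,\vec X\rangle,X_0v),
\end{align*}
and let $\Omega X:=(0,\Omega\vec X)$. If $x_t$ solves \eqref{eq:driven} and $\partial_t\log J_t=\langle M_t,x_t\rangle$, then $X_t=J_t(1,x_t)$ solves
\begin{align}\label{eq:lift}
    \partial_tX_t=\bigl(K^{-1}\Omega+\mathsf B(M_t)\bigr)X_t.
\end{align}
This flow preserves $[\cdot,\cdot]$.

The vectors $E_\pm:=\sqrt2(1,x_\pm)/\ell$ are eigenvectors of $\mathsf A:=K^{-1}\Omega+\mathsf B(\rho e)$ with eigenvalues $\pm\gamma$. They satisfy $[E_\pm,E_\pm]=0$ and $[E_+,E_-]=1$. Let $V$ be their orthogonal complement for $[\cdot,\cdot]$. We equip $V$ with the inner product $-[\cdot,\cdot]$, again written $\langle\cdot,\cdot\rangle$. The restriction $\tOm$ of $\mathsf A$ to $V$ is skew-symmetric, with eigenvalues $\pm i\tom_j$, where $0\leq\tom_1\leq\dots\leq\tom_k$. We write
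\begin{align*}
    X=\xi_+E_++\xi_-E_-+y\quad(y\in V),
    \qquad \|X\|_*^2:=\xi_+^2+\xi_-^2+|y|^2.
\end{align*}

\begin{lemma}\label{lem:coordinates}
Let $v_t:=M_t-\rho e$. In these coordinates \eqref{eq:lift} reads
\begin{equation}\label{eq:system}
\begin{aligned}
    \partial_t\xi_\pm&=\pm(\gamma+\beta)\xi_\pm+\langle b_\mp,y\rangle,\\
    \partial_ty&=(\tOm+\Theta)y+\xi_+b_++\xi_-b_-.
\end{aligned}
\end{equation}
Here $\beta=\langle\mathsf n,v_t\rangle$ with $\mathsf n:=2(x_+-x_-)/\ell^2$. The vectors $b_\pm\in V$ and the skew-symmetric map $\Theta$ are time-independent linear functions of $v_t$. Each of $\beta,b_\pm,\Theta$ has norm at most $4|v_t|/\ell$.

Moreover, if $X=J(1,x)$ with $J>0$ and $x\in\Sph$, then $2\xi_+\xi_-=|y|^2$ and
\begin{align}\label{eq:J}
    \ell\xi_+/3\leq J\leq3\|X\|_*/\ell.
\end{align}
If $\xi_+>0$ and $w:=y/\xi_+$, then $|x-x_+|\leq2|w|$. If $|w|\leq1/2$, then also $|x-x_+|\leq2\ell|w|$.
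\end{lemma}

\begin{proof}
The form $[\mathsf B(v)X,X']=X_0'\langle v,\vec X\rangle-X_0\langle v,\vec X'\rangle$ is antisymmetric. This gives \eqref{eq:system}, with $\beta=[\mathsf B(v)E_+,E_-]$ and with $b_\pm$ the $V$-component of $\mathsf B(v)E_\pm$.

Each $y\in V$ has the form $y_0(1,x_+)+(0,\hat y)$, with $\hat y\perp x_+$ and $|\hat y|=|y|$. Orthogonality to $E_-$ gives $y_0\ell^2/2=\langle\hat y,x_--x_+\rangle$, so $|y_0|\leq2|y|/\ell$. The bounds on $b_+$ and $\Theta$ now follow from
\begin{align*}
    [\mathsf B(v)E_+,y]=-\frac{\sqrt2}{\ell}\langle v,\hat y\rangle,
    \qquad
    [\mathsf B(v)y,y']=y_0'\langle v,\hat y\rangle-y_0\langle v,\hat y'\rangle.
\end{align*}
The bound on $b_-$ is symmetric. Next,
\begin{align*}
    J=\frac{\sqrt2}{\ell}(\xi_++\xi_-)+y_0,
    \qquad \xi_\pm=[X,E_\mp]=\frac{J|x-x_\mp|^2}{\sqrt2\,\ell},
\end{align*}
which gives \eqref{eq:J}. Since $[X,X]=0$, we have $2\xi_+\xi_-=|y|^2$. Hence $|x-x_+|\leq|w|\,|x-x_-|$, and we conclude with $|x-x_-|\leq\min\{2,\ell+|x-x_+|\}$.
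\end{proof}

Set $\lambda_j:=\gamma+i\tom_j$. The next lemma says that $x_+$ and $x_-$ are rarely close, and that a given signal resonates with few particles. It takes the place of a spectral gap.

\begin{lemma}\label{lem:spread}
For $0<\eta\leq1$,
\begin{align}\label{eq:small-ell}
    \PP(\ell\leq\eta\mid O)\leq C\eta^2.
\end{align}
Let $\Delta>0$ and a bounded measurable $v:[0,\Delta]\to\R^d$ depend only on $O$. Then
\begin{align}\label{eq:oscillatory}
    \E[Q_\Delta(v)\mid O]\leq CK^{1/4}\Delta^{3/4}\|v\|_\infty,
    \qquad
    Q_\Delta(v):=\sum_{j=1}^k\Bigl|\int_0^\Delta e^{-\lambda_jr}v(r)\diff r\Bigr|.
\end{align}
\end{lemma}

\begin{proof}
We condition on $O$ throughout. Let
\begin{align*}
    \widehat S:=\diag(\alpha_0,\dots,\alpha_k)-\rho^2(e_ie_j)_{0\leq i,j\leq k}.
\end{align*}
Let $S$ be its submatrix with indices $1,\dots,k$, with eigenvalues $\mu_1\leq\dots\leq\mu_k$. A Schur complement gives
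\begin{align*}
    \det(\lambda-\mathsf A)
    =\Bigl(1-\sum_{j=0}^k\frac{\rho^2e_j^2}{\lambda^2+\alpha_j}\Bigr)\prod_{j=0}^k(\lambda^2+\alpha_j)
    =\det(\lambda^2+\widehat S).
\end{align*}
So $\widehat S$ has eigenvalues $-\gamma^2,\tom_1^2,\dots,\tom_k^2$. Interlacing gives $\mu_j\leq\tom_j^2$, and comparing traces gives $\sum_j(\tom_j^2-\mu_j)=\gamma^2-h^2$. Therefore
\begin{align}\label{eq:interlace}
    \bigl|\tom_j-|\mu_j|^{1/2}\bigr|\leq\gamma.
\end{align}

By \eqref{eq:density}, the vector $b=(\omega_1^2,\dots,\omega_k^2)$ has density at most $Ce^{-c|b|}$. Adding the same number to all coordinates of $b$ adds that number to $K^2\mu_j$, and $|K^2\mu_j|\leq|b|+1$. Integrating first along the direction $(1,\dots,1)$ shows that $K^2\mu_j$ has density at most $Ce^{-c|x|}$ at $x$. In particular, $K^2\mu_j$ and $K|\mu_j|^{1/2}$ have bounded densities.

Suppose $\ell\leq1$, and let $\psi_j:=\rho e_j/(\gamma^2+\alpha_j)$ for $1\leq j\leq k$. By \eqref{eq:secular} and \eqref{eq:geometry}, $\sum_j\rho e_j\psi_j=1-h^2/\gamma^2\geq3/4$, so $|\psi|\geq3/4$. Also
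\begin{align*}
    (S+\gamma^2)\psi=\frac{h^2}{\gamma^2}(\rho e_j)_{j=1}^k,
    \qquad\text{whence}\qquad
    |S\psi|\leq\frac{\ell^2}4(|\psi|+1)\leq\ell^2|\psi|.
\end{align*}
Thus some $|\mu_j|$ is at most $\ell^2$, which proves \eqref{eq:small-ell}.

If $|\lambda_j-i\omega|\leq\eta$ for some $\omega\in\R$ and $\eta>0$, then \eqref{eq:interlace} places $|\mu_j|^{1/2}$ within $2\eta$ of $\omega$. For fixed $\omega$, this event has probability at most $\min\{1,CK\eta\}\leq C(K\eta)^{1/2}$. Hence
\begin{align*}
    \sup_\omega\E\min\Bigl\{\Delta,\frac2{|\lambda_j-i\omega|}\Bigr\}
    \leq C\int_0^\Delta(K/r)^{1/2}\diff r\leq C(K\Delta)^{1/2}.
\end{align*}
Let $\mathsf Tv:=\int_0^\Delta e^{-\lambda_jr}v(r)\diff r$, as an operator from $L^2(0,\Delta)$ to $L^2$ of the law of $\lambda_j$. The kernel of $\mathsf T\mathsf T^*$ is $\int_0^\Delta e^{-(\lambda+\overline{\lambda'})r}\diff r$, whose modulus is at most $\min\{\Delta,2/|\lambda-i\operatorname{Im}\lambda'|\}$. Schur's test gives $\|\mathsf T\|^2\leq C(K\Delta)^{1/2}$, and \eqref{eq:oscillatory} follows.
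\end{proof}

Since $b_\pm$ is linear in $v$, diagonalizing $\tOm$ shows that, for either choice of each sign,
\begin{align}\label{eq:diagonalize}
    \Bigl|\int_0^\Delta e^{(\pm\tOm-\gamma)r}\,b_\pm(v(r))\diff r\Bigr|\leq\frac C\ell\,Q_\Delta(v).
\end{align}

\section{Stability near the locked state}\label{sec:stability}

In this section time starts at $1$, $M$ is a prescribed field, $Y$ is a primitive of $M$, and $U=Y/|Y|$. We first bound the motion of $U$ by the deficit. This plays the role of \cite[Lemma 4.1]{CLP26}.

\begin{lemma}\label{lem:variation}
Let $0<c_0\leq1$, and let $a>0$ be a function such that $a(s)/\sqrt s$ is nonincreasing. Suppose that $c_0s\leq|Y_s|\leq s$ and $|M_s-\rho U_s|\leq a(s)/s$ on $[1,t]$. Then, for $1\leq s\leq t$,
\begin{align*}
    \int_s^t|\partial_rU_r|\diff r\leq\frac{2a(s)}{c_0s},\qquad
    |M_s-\rho U_t|\leq\frac{3a(s)}{c_0s},\qquad
    |\proj_{U_t}Y_s|\leq\frac{2a(s)}{c_0}.
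\end{align*}
\end{lemma}

\begin{proof}
We have $\partial_rU_r=\proj_{U_r}(M_r-\rho U_r)/|Y_r|$. For $r\geq s$, its norm is at most $a(s)s^{-1/2}r^{-3/2}/c_0$. Integration gives the first bound. The other two follow from it, since $|\proj_{U_t}Y_s|\leq|Y_s|\,|U_s-U_t|$.
\end{proof}

For the converse estimate we must know that few particles stay near a repelling trajectory. The next lemma reduces this to finding one trajectory along which $J$ grows.

\begin{lemma}\label{lem:contraction}
Fix $\Omega$ and a time interval. Let $\phi$ be the flow map of \eqref{eq:driven} over this interval, and let $J(x)$ be the factor by which $J$ is multiplied along the trajectory from $x$. There is $x_*\in\Sph$ such that, for all $x,x'\in\Sph$,
\begin{align*}
    |\phi(x)-\phi(x')|=\frac{|x-x'|}{\sqrt{J(x)J(x')}}\leq\frac4{J(x')\,|x-x_*|}.
\end{align*}
\end{lemma}

\begin{proof}
The equality is the conservation of $[\cdot,\cdot]$. By linearity of \eqref{eq:lift}, $J$ is a positive affine function on $\Sph$. If $x_*$ minimizes it, then
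\begin{align*}
    J(x)=\frac{|x-x_*|^2}4\max J+\frac{|x+x_*|^2}4\min J\geq\frac{|x-x_*|^2}4J(x').
\end{align*}
This gives the inequality.
\end{proof}

Put $\theta:=1-1/p$ and $L(s):=(1+\log s)^{1/10}$. The following proposition is the main estimate of the paper. Its hypotheses allow the growing factor $L$, which does not appear in its conclusion.

\begin{proposition}\label{prop:late}
Let $A\geq1$, $t\geq1$ and $e\in\Sph$. Suppose that $v_s:=M_s-\rho e$ and $Y$ satisfy
\begin{align}\label{eq:late-hyp}
    |v_s|\leq\frac{AL(s)}s,\quad |\proj_eY_s|\leq AL(s)\quad(1\leq s\leq t),
    \qquad |\proj_eY_t|\leq A.
\end{align}
Let $x_s$ solve \eqref{eq:driven}, with $\sup_{x\in\Sph}\E[|x_1-x|^{-\theta}\mid\Omega]\leq A$. Then
\begin{align*}
    \E|x_t-x_+|\leq C_A\Bigl(\frac1t+K^{1/4}\delta\Bigr),
    \qquad \delta:=\sup_{\max\{1,t/4\}\leq s\leq t}|v_s|.
\end{align*}
\end{proposition}

\begin{proof}
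Constants in this proof may depend on $A$. The variable $H:=ht$ is a function of $O$ and has density at most $C/t$. Call a term \emph{negligible} if its conditional expectation given $O$ is bounded by a fixed function of $H$ that is integrable on $(0,\infty)$. Such a term has expectation at most $C/t$.

Fix a large constant $H_0$. The event $H<H_0$ is negligible, and by \eqref{eq:small-ell} so is the event $\ell<H^{-2/3}$. We therefore assume
\begin{align*}
    t\geq H\geq H_0,\qquad \ell\geq H^{-2/3}.
\end{align*}
Below, $o(1)$ denotes a quantity that is uniformly small when $H_0$ is large. We split the remaining event in two and choose a time $s_0$ on each part:
\begin{align*}
    \cE_1&:\quad\gamma\ell t\geq(\log t)^{6/5}, & s_0&:=t/4,\\
    \cE_2&:\quad\gamma\ell t<(\log t)^{6/5}, & s_0&:=\exp(H^{4/5}).
\end{align*}
By \eqref{eq:geometry}, $\gamma\ell t\geq2H$. On $\cE_2$ this gives $H\leq(\log t)^{6/5}$, so $s_0\leq t/4$ there too. The product $L(s_0)\log s_0$ is at most $C(\log t)^{11/10}$ on $\cE_1$ and at most $CH^{22/25}$ on $\cE_2$. In both cases,
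\begin{align}\label{eq:past}
    \ell^{-1}L(s_0)\log s_0=o(1)\,\gamma t.
\end{align}

\emph{Step 1: a reference trajectory.}
Let $X_s=J_s(1,x_s')$ solve \eqref{eq:lift} on $[1,t]$ with $X_{s_0}=E_+$, and let $\xi_\pm,y,w$ be its coordinates. Integrating \eqref{eq:system} backward and using \eqref{eq:past},
\begin{align*}
    \log\|X_1\|_*\leq\gamma s_0+\frac C\ell\int_1^{s_0}|v_s|\diff s\leq\frac38\gamma t.
\end{align*}
Suppose that
\begin{align}\label{eq:growth}
    \xi_+(t)\geq e^{\gamma t/2}.
\end{align}
Then \eqref{eq:J} and $\gamma t\geq H$ give $J_t/J_1\geq H^{-4/3}e^{H/8}/9$. By Lemma~\ref{lem:contraction} and the hypothesis on $x_1$,
\begin{align*}
    \E[|x_t-x_t'|\mid\Omega]\leq2\,\E[|x_t-x_t'|^\theta\mid\Omega]\leq C(H^{4/3}e^{-H/8})^\theta,
\end{align*}
which is negligible. It remains to prove \eqref{eq:growth} outside a negligible event, and to estimate $|x_t'-x_+|$.

\emph{Step 2: the event $\cE_1$.}
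Here damping dominates the perturbation. Let
\begin{align}\label{eq:kappa}
    \kappa:=\frac\delta{\gamma\ell}\leq\frac{CL(t)}{\max\{H,(\log t)^{6/5}\}}=o(1).
\end{align}
On $[t/4,t]$, the coefficients $\beta,b_\pm,\Theta$ have norm at most $4\kappa\gamma$. By \eqref{eq:system},
\begin{align*}
    \partial_sw=(\tOm-\gamma)w+b_++(\Theta-\beta)w+\tfrac12|w|^2b_--\langle b_-,w\rangle w,
    \qquad w_{t/4}=0.
\end{align*}
While $|w|\leq1$ we have $\partial_s|w|\leq-\gamma|w|+C\kappa\gamma$. Hence $|w|\leq C\kappa$ on the whole interval. Then $\partial_s\log\xi_+\geq(1-C\kappa)\gamma$, which proves \eqref{eq:growth}. The last three terms in the equation for $w$ are at most $C\kappa^2\gamma$. Duhamel's formula, \eqref{eq:diagonalize} and Lemma~\ref{lem:coordinates} now give
\begin{align*}
    |x_t'-x_+|\leq2\ell|w_t|\leq CQ_{3t/4}(v_{t-\,\cdot})+C\kappa^2.
\end{align*}
By \eqref{eq:kappa}, $\E[\kappa^2\mathbf 1_{\cE_1}]\leq CL(t)^2(\log t)^{-6/5}/t\leq C/t$. To bound $Q_{3t/4}$, cut $[0,3t/4]$ into pieces of length at most $1/h$, starting at the points $i/h$. Since $\gamma\geq h$, the $i$-th piece carries a factor of modulus at most $e^{-i}$. Thus \eqref{eq:oscillatory} gives
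\begin{align*}
    \E Q_{3t/4}(v_{t-\,\cdot})\leq CK^{1/4}\delta\,\E h^{-3/4}\leq CK^{1/4}\delta.
\end{align*}

\emph{Step 3: the event $\cE_2$.}
Here the damping is too weak, and we use oscillation instead. For $s\in[s_0,t]$ we have $1/\ell\leq H^{2/3}\leq(\log s)^{5/6}$. Also $\gamma\leq(\log t)^2/t$. Consequently,
\begin{align}\label{eq:coefficients}
    \gamma,\ |\beta|,\ |b_\pm|,\ \|\Theta\|\ \leq\ \frac{(\log s)^2}s.
\end{align}
Decomposing $v$ along and across $e$, we write $\beta=\partial_s\varphi+\beta'$, where
\begin{align*}
    \varphi_s:=\langle\mathsf n,\proj_eY_s\rangle,
    \qquad
    \beta':=\langle\mathsf n,e\rangle\langle e,v_s\rangle=\frac{4\gamma}{\rho\ell^2}\langle e,v_s\rangle.
\end{align*}
Since $|\mathsf n|=2/\ell$ and $5/6+1/10<1$, the hypothesis \eqref{eq:late-hyp} yields
\begin{align}\label{eq:phi}
    |\beta'|\leq\frac\gamma{10},\qquad
    |\varphi_s|\leq\frac{2AL(s)}\ell\leq\frac{\log s}{100},\qquad
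    |\varphi_t|\leq\frac{2A}\ell.
\end{align}

Partition $[s_0,t]$ by $s_{i+1}:=\min\{t,s_i+\sqrt{s_i}\}$, and put $\Delta_i:=s_{i+1}-s_i$. This partition depends only on $H$. Let $\Phi_i$ be the propagator of \eqref{eq:system} over $[s_i,s_{i+1}]$, and let $\Phi_i^0$ be the propagator with $b_\pm$ replaced by zero. Remove the isometry $e^{r\tOm}$ from both and expand them in Dyson series. By \eqref{eq:coefficients}, the terms of order two and higher sum to at most $C(\log s_i)^4/s_i$. The first-order terms differ only through the vectors $\int_0^{\Delta_i}e^{-r\tOm}b_\pm(v_{s_i+r})\diff r$. Inserting $e^{-\gamma r}$ in these integrals costs another $C(\log s_i)^4/s_i$. Hence \eqref{eq:diagonalize} gives
\begin{align*}
    \|\Phi_i-\Phi_i^0\|_*\leq C(\log s_i)\,Q_{\Delta_i}(v_{s_i+\,\cdot})+\frac{C(\log s_i)^4}{s_i}.
\end{align*}
By \eqref{eq:oscillatory}, the right side has conditional expectation at most $C(\log s_i)^4s_i^{-5/8}$.

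Let $T_s(\xi_+,\xi_-,y):=(e^{-\varphi_s}\xi_+,e^{\varphi_s}\xi_-,y)$, and define
\begin{align*}
    Z:=\sum_i\bigl\|T_{s_{i+1}}(\Phi_i-\Phi_i^0)T_{s_i}^{-1}\bigr\|_*.
\end{align*}
By \eqref{eq:phi}, the two outer factors together cost at most $2s_i^{1/50}$. Therefore
\begin{align}\label{eq:Z}
    \E[Z\mathbf 1_{\cE_2}\mid O]
    \leq C\int_{s_0}^\infty(\log s)^4s^{-9/8+1/50}\diff s
    \leq Cs_0^{-1/10}=Ce^{-H^{4/5}/10}.
\end{align}
In particular, the event $Z>1/4$ is negligible.

The map $T_{s_{i+1}}\Phi_i^0T_{s_i}^{-1}$ is an isometry on $V$ and multiplies $E_\pm$ by $e^{\pm\Gamma_i}$, where $\Gamma_i:=\int_{s_i}^{s_{i+1}}(\gamma+\beta')\diff s\geq0$. Its norm is thus $e^{\Gamma_i}\geq1$. Let $\Gamma:=\sum_i\Gamma_i\geq\frac23\gamma t$. Expanding the product of the maps $T_{s_{i+1}}\Phi_iT_{s_i}^{-1}$ gives
\begin{align*}
    \bigl\|e^{\varphi_{s_0}-\Gamma}\,T_tX_t-E_+\bigr\|_*\leq e^Z-1.
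\end{align*}
When $Z\leq1/4$, the right side is at most $2Z$, and so
\begin{align*}
    \xi_+(t)\geq\tfrac12e^{\Gamma+\varphi_t-\varphi_{s_0}},
    \qquad
    |x_t'-x_+|\leq2|w_t|\leq8Ze^{-\varphi_t}\leq8Ze^{2AH^{2/3}}.
\end{align*}
The first inequality implies \eqref{eq:growth}, by \eqref{eq:past} and \eqref{eq:phi}. The right side of the second is negligible by \eqref{eq:Z}, because $2/3<4/5$.
\end{proof}

\section{Onset of synchronization}\label{sec:onset}

We return to the time origin $0$. For a field $M$, let $x_t$ solve \eqref{eq:driven} with $x_0=z_0$, and put
\begin{align*}
    Y_t:=\int_0^tM_s\diff s,\qquad \cN_t:=\|M\|_{L^1(0,t)}+\|M\|_{L^2(0,t)}.
\end{align*}
Assume $R_0=|\E z_0|>0$. We call a continuous field \emph{consistent on $[0,\tau)$} if
\begin{align}\label{eq:consistent}
    |M_t-\E x_t|\leq\min\{K^{1/4}R_0,\,1/\tau\},\qquad 0\leq t<\tau.
\end{align}
The mean-field solution $M_t=\cM_{t/K}$ is consistent with $\tau=\infty$. H\"older's inequality and $d\geq3$ give
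\begin{align}\label{eq:Frostman}
    \sup_{x\in\Sph}\E|x_0-x|^{-\theta}\leq C.
\end{align}

\subsection{Finite-time averaging}

Averaging over the fast precession, as in the formal argument of \cite{CGO19a}, keeps only the component of the field along $u$. The averaged equation can be solved explicitly. With $q:=\operatorname{artanh}\langle u,x_0\rangle$, define
\begin{align*}
    \Psi(Y):=\E\log\cosh(q+\langle u,Y\rangle),
    \qquad m(Y):=\nabla\Psi(Y)=\E\bigl[u\tanh(q+\langle u,Y\rangle)\bigr].
\end{align*}
Then $|m|\leq1$, $|m(0)|=R_0/d$ and $0\leq\nabla^2\Psi\leq\mathrm{Id}$. For $|Y|\leq1$ and a unit vector $e$,
\begin{align}\label{eq:convex}
    \langle e,\nabla^2\Psi(Y)e\rangle
    \geq\tfrac18\,\E\bigl[\langle u,e\rangle^2(1-\langle u,x_0\rangle^2)\bigr]
    \geq c_1:=\frac{d-1}{8d(d+2)}.
\end{align}
We also have $|\tanh(q+r)-\operatorname{sgn}r|\leq2\exp(\theta|q|-\theta|r|)$ and $\exp q=|x_0+u|/|x_0-u|$. Conditioning on $u$ and using \eqref{eq:Frostman}, we obtain
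\begin{align}\label{eq:m-far}
    \Bigl|m(Y)-r_d\frac Y{|Y|}\Bigr|\leq C\,\E\exp(-\theta|\langle u,Y\rangle|)\leq\frac C{|Y|}.
\end{align}

Let $\chi(t):=k^{-1}\sum_j\E\cos(t\omega_j)$. By \eqref{eq:density}, each $\omega_j$ has a bounded density, so $\chi\in L^2(\R)$ and $\chi(t)\to0$ as $t\to\infty$. The error in the next lemma is proportional to $R_0+\cN_t$. This is what makes $K_0$ independent of $R_0$.

\begin{lemma}\label{lem:averaging}
For every field and every $t\geq0$,
\begin{align*}
    |\E x_t-m(Y_t)|\leq Ce^{4\cN_t}\bigl(|\chi(t/K)|+K^{1/4}\bigr)(R_0+\cN_t).
\end{align*}
\end{lemma}

\begin{proof}
The rotated position $\tilde x_t:=e^{-t\Omega/K}x_t$ solves
\begin{align*}
    \partial_t\tilde x_t=\proj_{\tilde x_t}\bigl(\langle u,M_t\rangle u+\partial_tI_t\bigr),
    \qquad I_t:=\int_0^te^{-s\Omega/K}\proj_uM_s\diff s.
\end{align*}
Without the term $\partial_tI_t$, the solution would be
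\begin{align*}
    \bar x_t=u\tanh(q+\langle u,Y_t\rangle)+\frac{\cosh q}{\cosh(q+\langle u,Y_t\rangle)}\proj_ux_0.
\end{align*}
Integration by parts bounds $|\int_0^t\proj_{\tilde x_s}\partial_sI_s\diff s|$ by $(1+2\cN_t)\sup_{s\leq t}|I_s|$. Gr\"onwall's inequality then gives $|\tilde x_t-\bar x_t|\leq e^{4\cN_t}\sup_{s\leq t}|I_s|$.

For fixed $s\leq t$, Plancherel's theorem in each $\omega_j$ gives $\E|I_s|^2\leq CK\cN_t^2$. Divide $[0,t]$ into $\lceil K^{-1/2}\rceil$ intervals on which $|M|$ has equal integrals, with endpoints $t_i$. Then
\begin{align*}
    \E\sup_{s\leq t}|I_s|\leq K^{1/2}\cN_t+\Bigl(\sum_i\E|I_{t_i}|^2\Bigr)^{1/2}\leq CK^{1/4}\cN_t.
\end{align*}

By isotropy, $\E[e^{t\Omega}\mid u]=uu^\top+\chi(t)\proj_u$. Since $\bar x_t$ depends only on $(u,x_0)$,
\begin{align*}
    \E[e^{t\Omega/K}\bar x_t]=m(Y_t)+\chi(t/K)\,\E\proj_u\bar x_t.
\end{align*}
Finally, $|\E\proj_u\bar x_t|\leq|\E\proj_ux_0|+e^{|Y_t|}-1\leq R_0+\cN_te^{\cN_t}$.
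\end{proof}

\begin{proposition}\label{prop:finite}
There are constants $C_0,A_0\geq1$ and $c_0\in(0,r_d/2]$ with the following property. Let $T\geq1$, and let $K$ be small enough in terms of $T$. Let $M$ be consistent on $[0,\tau)$, where $\tau>C_0\log(2/R_0)$. Then there is $t_0\in[1,C_0\log(2/R_0)]$ such that $|Y_{t_0}|=1$, $\cN_{t_0}\leq C_0$, and
\begin{align*}
    |Y_t|\geq c_0(t-t_0+1),\qquad |M_t-\rho U_t|\leq\frac{A_0}{t-t_0+1}
\end{align*}
for all $t<\tau$ in $[t_0,t_0+T]$.
\end{proposition}

\begin{proof}
Write $m_t:=m(Y_t)$ and $C_*:=2d+8/c_1$. Let $t_0$ be the supremum of the times $t<\tau$ such that
\begin{align}\label{eq:escape}
    |Y_s|\leq1,\qquad R_0+\cN_s\leq C_*|m_s|\qquad(0\leq s\leq t).
\end{align}
Both inequalities are strict at $s=0$. Before $t_0$, Lemma~\ref{lem:averaging} and \eqref{eq:consistent} give
\begin{align*}
    |M_s-m_s|\leq\epsilon_s|m_s|,\qquad \epsilon_s:=C\bigl(|\chi(s/K)|+K^{1/4}\bigr).
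\end{align*}
Since $\partial_sm_s=\nabla^2\Psi(Y_s)M_s$, \eqref{eq:convex} yields $\partial_s|m_s|\geq(c_1-\epsilon_s)|m_s|$. Now $\|\chi(\cdot/K)\|_{L^2}\leq CK^{1/2}$. For small $K$ it follows that
\begin{align}\label{eq:exponential}
    |m_s|\leq2e^{-c_1(t-s)/2}|m_t|\qquad(s\leq t<t_0).
\end{align}
Thus $R_0\leq2d|m_t|$. Using $|M_s|\leq(1+\epsilon_s)|m_s|$, we also get $\cN_t\leq7|m_t|/c_1$ for small $K$. So the second inequality in \eqref{eq:escape} stays strict. Taking $s=0$ in \eqref{eq:exponential} gives $t_0\leq(2/c_1)\log(2d/R_0)$, which is less than $\tau$ if $C_0$ is large. Hence $|Y_{t_0}|=1$. This implies $t_0\geq1$, $1\leq\cN_{t_0}\leq C_*$ and $|m_{t_0}|\geq1/C_*$.

In the rest of the proof, $o(1)$ tends to zero with $K$, for fixed $T$ and uniformly in $R_0$. By \eqref{eq:exponential}, $\int_0^{t_0}|M_s-m_s|\diff s=o(1)$. On $[t_0,t_0+T]$ we have $\cN_t\leq C_*+2T$, so Lemma~\ref{lem:averaging} gives $|M_t-m_t|=o(1)$.

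The function $|m_t|$ is $1$-Lipschitz, and $\partial_t|m_t|\geq-|M_t-m_t|$ by convexity of $\Psi$. Therefore $|m_t|\geq1/(2C_*)$ on $[t_0-1/(2C_*),t_0+T]$. For $t\in[t_0,t_0+T]$,
\begin{align*}
    |Y_t|\geq\Psi(Y_t)-\Psi(0)=\int_0^t\langle m_s,M_s\rangle\diff s
    \geq\int_0^t|m_s|^2\diff s-o(1)\geq\frac{t-t_0+1}{16C_*^3}.
\end{align*}
We take $c_0:=1/(16C_*^3)$, which is at most $r_d/2$ because $r_d\geq1/d$. By \eqref{eq:m-far} and \eqref{eq:rho}, $|M_t-\rho U_t|\leq C/|Y_t|+o(1)$. This proves the last claim, with $A_0$ independent of $T$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:self-consistent} gives the statements about $\rho_K$. For later use, let $M$ be any field that is consistent on $[0,\tau)$, with $\tau>C_0\log(2/R_0)$. Take $t_0$ from Proposition~\ref{prop:finite}, for a value of $T$ fixed below. Shift time so that $t_0$ becomes $1$, and let $\tau'\leq\tau$ be the shifted endpoint. Then $|Y_s|\leq s$ for $s\geq1$. The integral of $|M|$ before the new time $1$ is at most $C_0$. By Lemma~\ref{lem:contraction}, the flow up to that time shrinks distances by a factor of at most $e^{C_0}$. Hence \eqref{eq:Frostman} gives
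\begin{align*}
    \sup_{x\in\Sph}\E[|x_1-x|^{-\theta}\mid\Omega]\leq C.
\end{align*}

Define $D$ as in \eqref{eq:strategy}, and let $t_*$ be the supremum of the times $t<\tau'$ such that
\begin{align}\label{eq:bootstrap}
    |Y_s|\geq c_0s,\qquad D(s)\leq2A_0L(s)\qquad(1\leq s\leq t).
\end{align}
Fix $t<t_*$ and take $e=U_t$. Lemma~\ref{lem:variation} with $a=2A_0L$ verifies \eqref{eq:late-hyp}, with $A$ independent of $T$ and $K$; note that $\proj_eY_t=0$. The same lemma with the constant function $a=D(t)$ gives $\delta\leq12D(t)/(c_0t)$. By Lemma~\ref{lem:self-consistent}, \eqref{eq:consistent} and Proposition~\ref{prop:late},
\begin{align*}
    t\,|M_t-\rho U_t|\leq1+t\,\E|x_t-x_+|\leq C_1+C_1K^{1/4}D(t),
\end{align*}
where $C_1$ does not depend on $T$ or $K$. Since $D$ is nondecreasing, this is \eqref{eq:strategy}. If $C_1K^{1/4}\leq1/2$, we conclude that $D\leq2C_1$ on $[1,t_*)$.

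Now fix $T>1$ with $A_0L(T)\geq2C_1$ and $2C_1/T\leq r_d/4$, and then choose $K_0$ small enough for all the preceding steps. Proposition~\ref{prop:finite} gives $t_*\geq\min\{T,\tau'\}$. Suppose that $t_*<\tau'$. At time $t_*$ we then have $D\leq A_0L$ and
\begin{align*}
    \partial_t|Y_t|=\langle M_t,U_t\rangle\geq\rho-2C_1/T>c_0.
\end{align*}
By continuity, \eqref{eq:bootstrap} holds beyond $t_*$, a contradiction. Hence
\begin{align}\label{eq:deficit}
    |Y_t|\geq c_0t,\qquad |M_t-\rho U_t|\leq2C_1/t\qquad(1\leq t<\tau').
\end{align}

For the mean-field solution, $\tau'=\infty$. Lemma~\ref{lem:variation} with $a=2C_1$ shows that $U_t$ has a limit $U_\infty$, and that $|M_s-\rho U_\infty|\leq C/s$ and $|\proj_{U_\infty}Y_s|\leq C$ for all $s\geq1$. Proposition~\ref{prop:late} with $e=U_\infty$ now gives $\E|x_t-x_+|\leq C/t$. In the time variable of \eqref{eq:mean-field}, this bound is $C/(Kt-t_0+1)$ for $Kt\geq t_0$. We use it for $Kt\geq2t_0$ and use the trivial bound $2$ before that. Since $t_0\leq C_0\log(2/R_0)$, the second inequality in \eqref{eq:main} follows. The first holds because $\E x_+=\rho U_\infty$.
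\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:particles}]
By Lemma~\ref{lem:sampling} below, with probability tending to one the realized function $t\mapsto\cM^n_{t/K}$ is a consistent field on $[0,n^{1/6})$. Estimate \eqref{eq:deficit} holds for every such field and bounds $\bigl||M_t|-\rho\bigr|$. We return to the original time variable as above.
\end{proof}

\appendix
\section{Sampling estimates}\label{app:sampling}

For a field $M$, write $F_t[M]:=\E x_t$. Let $F^n_t[M]$ be the average of the $n$ solutions of \eqref{eq:driven} with data $(z_i(0),\Omega_i)$. The function $M^n_t:=\cM^n_{t/K}$ satisfies $M^n_t=F^n_t[M^n]$. It depends on the sample, so we use a covering argument.

\begin{lemma}\label{lem:sampling}
Fix $K>0$ and let $\tau:=n^{1/6}$. With probability tending to one,
\begin{align*}
    \sup_{0\leq t\leq\tau}\bigl|M^n_t-F_t[M^n]\bigr|\leq1/\tau.
\end{align*}
\end{lemma}

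\begin{proof}
Here constants may depend on $K$. With probability tending to one, $\max_i\|\Omega_i\|\leq\log n$. The polynomial vector field in \eqref{eq:particles} is then bounded by $C\log n$, in the norm $\max_i|z_i|$, on the ball of radius $2$ in $(\mathbb C^d)^n$. So $M^n$ extends holomorphically, with norm at most $2$, to a disc of radius $2r:=c/\log n$ around every real time.

Cut $[0,\tau]$ into intervals of length at most $r$, with left endpoints $t_i=ir$. On each one, replace $M^n$ by its Taylor polynomial of degree $N:=\lceil10\tau\rceil$ in the variable $(t-t_i)/r$. Round the coefficients to multiples of $2^{-N}$, and project the result onto the unit ball. The uniform error is at most $CN2^{-N}$. The new field belongs to a deterministic family of cardinality at most
\begin{align*}
    \exp(CN^2\tau\log n)\leq\exp(Cn^{1/2}\log n).
\end{align*}
By Gr\"onwall's inequality, this replacement moves every solution of \eqref{eq:driven} by at most $C\tau e^{2\tau}N2^{-N}$, which is below $1/n$ for large $n$.

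For a fixed member $M$ of the family and a fixed time, Hoeffding's inequality gives
\begin{align*}
    \PP\bigl(|F^n_t[M]-F_t[M]|>n^{-1/5}\bigr)\leq2d\exp(-cn^{3/5}).
\end{align*}
Take a union bound over the family and over $t\in n^{-1}\mathbb Z\cap[0,\tau]$. Between these times, both averages change by at most $C(\log n)/n$. The total error is at most $n^{-1/5}+C(\log n)/n$, which is below $1/\tau$ for large $n$.
\end{proof}

\end{document}
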